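\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Frob}{Frob}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}

\begin{document}

\title[Unramified orthogonal extensions of quadratic fields]{On unramified extensions of quadratic fields with odd-dimensional orthogonal Galois groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every odd prime $p$, we prove that infinitely many of the simple groups $\Omega_{2m+1}(p)$ are Galois groups over $\Q$ of tame extensions whose inertia groups have order at most two. Each of these groups is therefore the Galois group of an everywhere unramified extension of a positive proportion of imaginary quadratic fields.
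\end{abstract}

\maketitle

\section{Introduction}

Class field theory describes the abelian unramified extensions of a quadratic field. Far less is known about the non-abelian ones. The non-abelian Cohen--Lenstra heuristics \cite{Wood} suggest that every finite group is the Galois group of an unramified extension of some quadratic field. For the alternating groups this was proved by Uchida \cite{Uchida} and Yamamoto \cite{Yamamoto}. To our knowledge, these are the only infinite family of non-abelian simple groups for which a proof has been published.

K\"onig, Neftin and Sonn \cite[Question 2]{KNS} posed a sharper problem. For a group $G$ generated by involutions, it asks for a tame $G$-extension of $\Q$ all of whose inertia groups have order at most $2$. Extending work of K\"onig, Rabayev and Sonn \cite{KRS}, they found such extensions for
\[
A_5,\ \mathrm{PSL}_2(7),\ \mathrm{PGL}_2(7),\ \mathrm{PSL}_2(11),\ M_{11},\ \mathrm{PSL}_3(3),\ \mathrm{PSp}_4(3).2,\ \mathrm{PSp}_6(2).
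\]
K\"onig \cite{K7,K5,KA} has since constructed unramified extensions of quadratic fields with groups $\mathrm{SL}_2(7)$, $\mathrm{SL}_2(5)$ and further double covers of alternating groups.

In this paper we answer the question of K\"onig, Neftin and Sonn for infinitely many orthogonal groups in each odd characteristic. For odd $n\geq 5$ and an odd prime $p$, let $\SO_n(p)$ be the special orthogonal group of an $n$-dimensional non-degenerate quadratic space over $\F_p$. The kernel $\Omega_n(p)$ of the spinor norm is a simple subgroup of index $2$.

\begin{theorem}\label{main}
Let $q\geq 9$ be a power of an odd prime $p$, and let $n$ be whichever of $(q-1)/2$ and $(q+1)/2$ is odd. Put
\[
G=\begin{cases}\Omega_n(p)&\text{if } n\equiv\pm1\pmod 8,\\ \SO_n(p)&\text{if } n\equiv\pm3\pmod 8.\end{cases}
\]
Then there is a tamely ramified Galois extension $L/\Q$ with group $G$ in which every inertia group has order at most $2$. It can be chosen unramified at any given finite set of primes different from $p$.
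\end{theorem}

\begin{corollary}\label{maincor}
For each $G$ as in Theorem \ref{main}, a positive proportion of imaginary quadratic fields have an everywhere unramified Galois extension with group $G$. In particular, this holds for the simple groups $\Omega_n(p)$ with $n=(p^{4j}+1)/2$, for every odd prime $p$ and every $j\geq1$.
\end{corollary}

Some of the simple groups covered are $\Omega_7(13)$, $\Omega_9(17)$, $\Omega_9(19)$, $\Omega_{25}(7)$, $\Omega_{41}(3)$ and $\Omega_{63}(5)$. The case $q=9$ recovers the group $\SO_5(3)\cong \mathrm{PSp}_4(3).2$ of \cite{KNS}.

Realising orthogonal groups over $\Q$ is not the issue. The use of rigid triples for classical groups goes back to Belyi \cite{Belyi}, and Zywina \cite{Zywina} realised $\Omega_n(p)$ for all odd $n\geq5$ and all $p\geq5$. The issue is to control the ramification. We specialise, at a point $t_0\in\Q$, the mod $p$ reduction of a hypergeometric local system whose monodromy at $0,1,\infty$ has orders $q,2,n$. There are three kinds of primes to deal with.

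\begin{enumerate}
\item At the primes of good reduction we take $t_0$ to be a constant times a $q$-th power. This removes the unipotent inertia, for the same reason that the mod $p$ representation of a Frey curve is unramified at the odd multiplicative primes other than $p$ \cite[\S4]{SerreDuke}. Substitutions of this kind are also used in \cite{KNS}.

\item At the bad primes $\ell\neq p$ we take $t_0$ close to $0$. The idea of working near two different branch points is due to \cite{KNS}, where the inertia groups at those points are assumed to be self-centralising. Our centralisers are in general much larger, and we control them by working in characteristic zero.

\item The main difficulty is at $p$. Near $t=0$ the representation involves the mod $p$ cyclotomic character, so the inertia group has order divisible by $p-1$. We therefore take $t_0$ close to $\infty$, where the Galois action is given by $n$-th powers of Gauss sums. Because $2n=q\pm1$, their squares are congruent modulo $p$ to power residue symbols (Theorem \ref{square}). These symbols can be cancelled by choosing the valuation of $t_0$.
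\end{enumerate}

The last step is the reason for the restriction on the dimension. Our argument does not treat $\Omega_n(p)$ for other values of $n$.

\section{Rigidity, reflection groups and hypergeometric sheaves}

This section collects the tools that we need. We write $G_K$ for the absolute Galois group of a field $K$, $I_\ell\subset G_\Q$ for an inertia group at $\ell$, and $\chi$ for the cyclotomic character. A reflection is an involution $R$ such that $R-1$ has rank one.

The first lemma is due to Levelt (see \cite[\S3]{BH}). We recall the proof, since we use it over several fields.

\begin{lemma}\label{levelt}
Let $k$ be a field. Suppose that $A,B\in\GL_n(k)$ have coprime characteristic polynomials and that $A-B$ has rank one. Then $\langle A,B\rangle$ is absolutely irreducible, and in some basis $A$ and $B$ are the companion matrices of their characteristic polynomials.
\end{lemma}

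\begin{proof}
Let $W=\ker(A-B)$. A subspace stable under $A$ and $B$ either lies in $W$ or contains the image of $A-B$. Thus $A$ and $B$ agree on it or on the quotient by it. Since they have no common eigenvalue, the subspace is $0$ or the whole space. The same holds over $\overline k$.

Choose $v\neq0$ with $v,Av,\dots,A^{n-2}v\in W$. Then $A^jv=B^jv$ for $0\leq j\leq n-1$. If these vectors were dependent, they would span a proper subspace stable under both matrices. So they form the required basis.
\end{proof}

We use the following case of the classification of finite reflection groups, due to Wagner \cite{Wagner} and to Zalesski\u\i\ and Sere\v zkin \cite{ZS}. See also \cite[Theorem 3.1]{MS}.

\begin{theorem}\label{refl}
Let $p$ be an odd prime and $n\geq5$. Let $H$ be an absolutely irreducible subgroup of an orthogonal group of dimension $n$ over $\F_p$, generated by reflections. Then $H$ contains the commutator subgroup of the orthogonal group, or $H\cong S_{n+2}$, or $H$ is the reduction modulo $p$ of a finite irreducible Coxeter group of rank $n$.
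\end{theorem}

For the rest of this section, $n\geq5$ is odd and $r\neq p$ is a prime with $r\equiv1\pmod{2n}$. Characters take values in $\overline\Q_p^{\,*}$. Let $\psi$ be a non-trivial additive character of $\F_r$ and let $\varphi$ be the quadratic character of $\F_r^*$. For a character $\theta$ of $\F_r^*$, let $\mathcal L_\theta$ be the Kummer sheaf on $\Gm$ over $\F_r$, and put
\[
\tau(\theta)=\tau(\psi,\theta)=\sum_{x\in\F_r^*}\theta(x)\psi(x).
\]
Let $\Theta$ be the set of the $n$ characters $\theta$ with $\theta^n=\varphi$. It is stable under inversion.

Let $\mathcal H$ be Katz's hypergeometric sheaf on $\Gm$ of type $(n,n)$ attached to the lists $(1,\dots,1)$ and $\Theta$. It has the following properties \cite[\S8.2 and Theorem 8.4.2]{Katz}.

\begin{itemize}
\item[(H1)] On $\Gm\setminus\{1\}$ it is lisse of rank $n$, tame and geometrically irreducible, and it is the middle extension of this restriction. Its local monodromy is unipotent at $0$, is a pseudo-reflection at $1$, and is $\bigoplus_{\theta\in\Theta}\mathcal L_\theta$ at $\infty$.
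\item[(H2)] For every character $\theta$ of $\F_r^*$, the space $H^1_c(\mathbb G_{\mathrm m,\overline\F_r},\mathcal H\otimes\mathcal L_\theta)$ is a line, on which geometric Frobenius acts by
\[
\tau(\psi,\theta)^n\prod_{\theta'\in\Theta}\tau\bigl(\psi^{-1},(\theta\theta')^{-1}\bigr).
\]
\end{itemize}
Property (H2) is the K\"unneth formula applied to the multiplicative convolution that defines $\mathcal H$.

\begin{lemma}\label{frobinf}
There is a constant $C\neq0$ such that, for all $\theta\in\Theta$, geometric Frobenius acts by $C\,\tau(\theta)^n$ on the line of inertia invariants of $\mathcal H\otimes\mathcal L_\theta$ at $\infty$.
\end{lemma}

\begin{proof}
Put $\mathcal F=\mathcal H\otimes\mathcal L_\theta$ and let $j:\Gm\to\mathbb P^1$ be the inclusion. By (H1), the stalk $(j_*\mathcal F)_\infty$ is a line and $j_*\mathcal F$ has no non-zero global section over $\overline\F_r$. The cohomology sequence of $j_!\mathcal F\subset j_*\mathcal F$ therefore embeds this stalk in the line of (H2). As $\theta'$ runs over $\Theta$, the character $\theta\theta'$ runs over all characters of order dividing $n$. So the product in (H2) is independent of $\theta\in\Theta$.
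\end{proof}

The next lemma rests on the congruence for Gauss sums that underlies the classical proofs of the reciprocity laws \cite[Chapters 6 and 14]{IR}. Let $\mathfrak m$ be the maximal ideal of $\overline\Z_p$.

\begin{lemma}\label{gauss}
Suppose that $q=2n+\varepsilon$ is a power of $p$, where $\varepsilon=\pm1$. If $\Lambda$ is a character of $\F_r^*$ with $\Lambda^n=1$, then
\[
\left(\frac{\tau(\varphi\Lambda)}{\tau(\varphi)}\right)^{2n}\equiv\Lambda(q)^{-\varepsilon}\pmod{\mathfrak m}.
\]
\end{lemma}

\begin{proof}
Let $\theta\in\Theta$. We have $\tau(\theta)\tau(\theta^{-1})=\theta(-1)r$, so $\tau(\theta)$ is a unit in $\overline\Z_p$. Since $\theta^q=\theta^\varepsilon$,
\[
\tau(\theta)^q\equiv\sum_x\theta^{\varepsilon}(x)\psi(qx)=\theta(q)^{-\varepsilon}\,\tau(\theta^\varepsilon)\pmod{\mathfrak m}.
\]
If $\varepsilon=1$ this gives $\tau(\theta)^{2n}\equiv\theta(q)^{-1}$. If $\varepsilon=-1$ it gives $\tau(\theta)^{2n}\equiv\theta(-q)\,r$. As $n$ is odd, both $\varphi\Lambda$ and $\varphi$ lie in $\Theta$, and $\Lambda(-1)=1$. Taking the quotient proves the lemma.
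\end{proof}

\section{The rigid triple and its Galois representation}

From here on, the notation is as follows:

\smallskip
$q=p^f\geq9$, $n$ and $G$ are as in Theorem \ref{main};

$q=2n+\varepsilon$ with $\varepsilon=\pm1$, and $n=2m+1$;

$A,B\in\GL_n(\Z_p)$ are the companion matrices of $(X-1)^n$ and $X^n+1$;

a bar over a matrix or a representation denotes reduction modulo $p$.
\smallskip

Note that $n\geq5$, that $p\nmid 2n$ and that $q>n+2$.

The two polynomials are coprime modulo $p$. By Lemma \ref{levelt}, the group $\langle A,B\rangle$ is absolutely irreducible over $\Q_p$ and over $\F_p$. The inverse transposes of $A$ and $B$ have the same characteristic polynomials as $A$ and $B$, and their difference has rank one. By the same lemma, $\langle A,B\rangle$ preserves a non-degenerate bilinear form on $\Q_p^n$. This form is unique up to a scalar, and it is symmetric because $n$ is odd. We scale it to be integral on $\Z_p^n$ and non-zero modulo $p$. Its radical modulo $p$ is then an invariant proper subspace, hence zero. All orthogonal groups below refer to this form.

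The matrix $R=A^{-1}B$ has determinant $-1$ and $R-1$ has rank one, so $R$ is a reflection. Put
\[
g_0=A,\qquad g_1=-R,\qquad g_\infty=-B^{-1}.
\]
These lie in $\SO_n(\Z_p)$ and satisfy $g_0g_1g_\infty=1$. The characteristic polynomial of $g_\infty$ is $X^n-1$.

\begin{lemma}\label{generate}
The elements $\overline g_0,\overline g_1,\overline g_\infty$ have orders $q,2,n$ and generate $\Omega_n(p)$.
\end{lemma}

\begin{proof}
The matrix $\overline A$ is unipotent with a single Jordan block. Its order is the least power of $p$ that is at least $n$, and this is $q$ because $q/p<n\leq q$. The other two orders are clear.

Let $H=\langle\overline A,\overline B\rangle$. Modulo the normal closure of $\overline R$, the two generators become equal, and their orders $q$ and $2n$ are coprime. Hence $H$ is generated by reflections. Since $q>n+2$ is an odd prime power, there is no element of order $q$ in $S_{n+2}$ or in the Weyl groups of types $A_n$, $B_n$, $D_n$. The only other irreducible finite Coxeter group of odd rank $n\geq5$ is of type $E_7$. But if $n=7$ then $q=13$, which does not divide the order of that group. Theorem \ref{refl} now shows that $H\supseteq\Omega_n(p)$.

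The group $H'=\langle\overline g_0,\overline g_\infty\rangle$ is generated by elements of odd order, so it lies in $\Omega_n(p)$. As $\pm H'=\pm H$ and $-1\notin\SO_n(p)$, we get $H'=\Omega_n(p)$.
\end{proof}

Let $U=\mathbb P^1\setminus\{0,1,\infty\}$, with coordinate $t$. Put $\Pi=\pi_1(U_\Q)$ and $\Delta=\pi_1(U_{\overline\Q})$. The profinite group $\Delta$ is generated by inertia generators $\gamma_0,\gamma_1,\gamma_\infty$, subject only to $\gamma_0\gamma_1\gamma_\infty=1$. Define $\rho:\Delta\to\SO_n(\Z_p)$ by $\rho(\gamma_b)=g_b$. The next lemma is the usual rigidity argument.

\begin{lemma}\label{descent}
The map $\rho$ extends to a continuous homomorphism $\rho:\Pi\to\SO_n(\Z_p)$.
\end{lemma}

\begin{proof}
Let $\sigma\in\Pi$ and put $g_b'=\rho(\sigma\gamma_b\sigma^{-1})$. Then $g_0'g_1'g_\infty'=1$ and $g_b'$ is conjugate to $g_b^{\chi(\sigma)}$. Thus $A'=g_0'$ and $B'=-g_\infty'^{-1}$ have the characteristic polynomials of $A$ and $B$, and $A'^{-1}B'=-g_1'$ is a reflection. By Lemma \ref{levelt} there is an $h\in\GL_n(\Q_p)$, unique up to a scalar, with
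\[
\rho(\sigma\gamma\sigma^{-1})=h\rho(\gamma)h^{-1}\qquad(\gamma\in\Delta).
\]
This $h$ multiplies the form by a scalar $\mu$ with $\mu^n=(\det h)^2$. Since $n$ is odd, $\mu$ is a square, and exactly one multiple $h_\sigma$ of $h$ lies in $\SO_n(\Q_p)$.

The lattice $h_\sigma\Z_p^n$ is stable under $\rho(\Delta)$. By irreducibility modulo $p$ it is homothetic to $\Z_p^n$, and it equals $\Z_p^n$ because $\det h_\sigma=1$. By uniqueness, $\sigma\mapsto h_\sigma$ is a homomorphism extending $\rho$. Its graph is closed, so it is continuous.
\end{proof}

We study $\rho$ through the tangential base points of Deligne \cite[\S15]{Deligne}. Take the local parameter $z=t$ at $b=0$ and $z=1/t$ at $b=\infty$. We have $G_{\Q((z))}=\widehat\Z(1)\rtimes G_\Q$, where $G_\Q$ acts on the coefficients of Puiseux series. Restricting $\rho$ to this group gives homomorphisms
\[
u_b:\widehat\Z(1)\to\SO_n(\Z_p),\qquad s_b:G_\Q\to\SO_n(\Z_p).
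\]
We choose the embedding so that $u_b$ sends a topological generator to $g_b$. Then
\begin{equation}\label{normalise}
s_b(\sigma)\,g_b\,s_b(\sigma)^{-1}=g_b^{\chi(\sigma)}\qquad(\sigma\in G_\Q).
\end{equation}
Put $Y=\log A$, a nilpotent matrix over $\Q_p$ with a single Jordan block. Writing $\chi_p$ for the $p$-adic cyclotomic character, we obtain from \eqref{normalise} that
\begin{equation}\label{normY}
s_0(\sigma)\,Y\,s_0(\sigma)^{-1}=\chi_p(\sigma)\,Y .
\end{equation}

\begin{lemma}\label{image}
We have $\overline\rho(\Pi)=G$. If $G=\SO_n(p)$, then the subgroup $\Omega_n(p)$ cuts out the constant field extension $\Q(\sqrt{p^*})$, where $p^*=(-1)^{(p-1)/2}p$.
\end{lemma}

\begin{proof}
By Lemma \ref{generate}, it suffices to compute the spinor norm of $\overline s_0(\sigma)$. The submodules $M_j=\ker(A-1)^j$ form a complete flag of direct summands of $\Z_p^n$, with $M_j^\perp=M_{n-j}$. By \eqref{normY}, $s_0(\sigma)$ preserves this flag. Let $x_j$ be the scalar by which it acts on $M_j/M_{j-1}$.

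Then $x_{j-1}=\chi_p(\sigma)x_j$, again by \eqref{normY}. Orthogonality gives $x_jx_{n+1-j}=1$, and so $x_{m+1}=\det s_0(\sigma)=1$. Therefore $x_j=\chi_p(\sigma)^{m+1-j}$. The spinor norm of an element of this Borel subgroup of $\SO_n(p)$ is the square class of
\[
x_1\cdots x_m=\chi_p(\sigma)^{m(m+1)/2}=\chi_p(\sigma)^{(n^2-1)/8}.
\]
The exponent is even exactly when $n\equiv\pm1\pmod8$.
\end{proof}

\section{Local computations and the inertia group at $p$}

A point $t_0\in U(\Q)$ gives a specialisation $\overline\rho_{t_0}:G_\Q\to G$, defined up to conjugacy. For $a\in\Q^*$, let $\kappa_a:G_\Q\to\widehat\Z(1)$ be the Kummer cocycle attached to a compatible system of roots of $a$. We begin with a standard description of specialisations near a branch point (compare \cite{KLN}). It is valid at every prime.

\begin{lemma}\label{near}
Let $b\in\{0,\infty\}$ and let $\ell$ be any prime. If $z_0=z(t_0)$ is sufficiently small $\ell$-adically, then the restriction of $\overline\rho_{t_0}$ to $G_{\Q_\ell}$ is conjugate to
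\[
\sigma\longmapsto\overline u_b(\kappa_{z_0}(\sigma))\,\overline s_b(\sigma).
\]
\end{lemma}

\begin{proof}
Let $N$ be the order of $\overline g_b$. The extension of $\Q(z)$ cut out by $\overline\rho$ is the splitting field of a separable polynomial $P(z,X)\in\Q[z][X]$, monic in $X$. Its roots are power series in $z^{1/N}$ with coefficients in a number field. By Eisenstein's theorem, they converge $\ell$-adically near $0$.

For small $z_0\neq0$, evaluation at $z_0^{1/N}$ maps these series bijectively to the roots of $P(z_0,X)$. An element $\sigma\in G_{\Q_\ell}$ acts on such a value by acting on the coefficients and multiplying $z_0^{1/N}$ by the image of $\kappa_{z_0}(\sigma)$ in $\mu_N$. This is the action of $(\kappa_{z_0}(\sigma),\sigma)\in\widehat\Z(1)\rtimes G_\Q$ on the series.
\end{proof}

\begin{lemma}\label{awayp}
For every prime $\ell\neq p$ there is an integer $e_\ell>0$ such that $\overline\rho_{t_0}$ is unramified at $\ell$ whenever $v_\ell(t_0)=e_\ell$.
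\end{lemma}

\begin{proof}
The map $u_0$ factors through $\Z_p(1)$, which we identify with $\Z_p$ so that $u_0(x)=A^x$. Let $\nu:I_\ell\to\Z_p$ be the $p$-part of $\kappa_\ell$. This is the maximal pro-$p$ quotient of $I_\ell$.

By \eqref{normY}, every element of $s_0(I_\ell)$ commutes with $Y$, and so has the form $P(Y)$ for a polynomial $P$ over $\Q_p$. Its only eigenvalue is $P(0)$. As it is orthogonal of determinant $1$ and $n$ is odd, we have $P(0)=1$. Hence $\log s_0$ is a continuous homomorphism from $I_\ell$ to $Y\Q_p[Y]$. It follows that
\[
\log s_0(\sigma)=\nu(\sigma)Z\qquad(\sigma\in I_\ell)
\]
for some $Z\in Y\Q_p[Y]$.

Conjugation by a Frobenius element multiplies $\nu$ by $\ell$. So conjugation by its image under $s_0$ multiplies $Z$ by $\ell$. By \eqref{normY}, the same conjugation multiplies $Y^j$ by $\ell^j$. In characteristic zero these eigenvalues are distinct, and therefore $Z=cY$ with $c\in\Q_p$. Taking $\nu(\sigma)=1$, we find that
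\[
\exp(cY)=\sum_{j=0}^{n-1}\binom cj(A-1)^j
\]
is integral. Since $A$ is a companion matrix, there is a vector $v$ for which the $(A-1)^jv$, $0\leq j<n$, form a basis of $\Z_p^n$. Applying $\exp(cY)$ to $v$ shows that $c\in\Z_p$.

On $I_\ell$, the $p$-part of $\kappa_{t_0}$ is $v_\ell(t_0)\nu$. If $v_\ell(t_0)$ is large, Lemma \ref{near} shows that $\sigma\in I_\ell$ acts by $\overline A^{\,(v_\ell(t_0)+c)\nu(\sigma)}$. Any large $e_\ell\equiv-c\pmod q$ has the required property.
\end{proof}

We now turn to the branch point $\infty$. Let $F=\Q(\mu_n)$. The map $u_\infty$ factors through $\mu_n$, and $s_\infty(G_F)$ commutes with its image by \eqref{normalise}.

\begin{theorem}\label{square}
There is a sign $\delta=\pm1$ such that
\[
\overline s_\infty(\sigma)^2=\overline u_\infty(\kappa_q(\sigma))^{\delta}\qquad\text{for all }\sigma\in G_F .
\]
\end{theorem}

\begin{proof}
Since $g_\infty$ has characteristic polynomial $X^n-1$ and $p\nmid n$, we can write $\overline\Z_p^{\,n}=\bigoplus_\lambda V_\lambda$. Here $\lambda$ runs over the characters of $\mu_n$, and $V_\lambda$ is the line on which $u_\infty$ acts by $\lambda$. Through $s_\infty$, the group $G_F$ acts on $V_\lambda$ by a character $\eta_\lambda$. The line $V_1$ is orthogonal to all the others, so it is non-degenerate and $\eta_1^2=1$. We must find a sign $\delta$ such that, for every $\lambda$,
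\begin{equation}\label{goal}
\eta_\lambda^2\equiv(\lambda\circ\kappa_q)^\delta\pmod{\mathfrak m}.
\end{equation}
Modulo $\mathfrak m$, both sides are characters of $G_F$ of finite order. By the Chebotarev density theorem, it suffices to compare them at $\Frob_{\mathfrak r}$, where $\mathfrak r$ lies over a prime $r\equiv1\pmod{2n}$ not dividing $|\SO_n(p)|$. Fix such an $\mathfrak r$, and use it to embed $\mu_n$ in $\F_r^*$.

(i) We first reduce $\rho$ modulo $r$. The profinite group $\SO_n(\Z_p)$ has order prime to $r$. By Grothendieck's specialisation theorem \cite[Expos\'e XIII]{SGA1}, the geometric fundamental groups of $U_{\Q_r}$ and $U_{\F_r}$ have the same maximal prime-to-$r$ quotient $\Delta'$. Passing to this quotient turns $\pi_1(U_{\Q_r})\to\pi_1(U_{\Z_r})$ into a map from an extension of $G_{\Q_r}$ by $\Delta'$ onto an extension of $G_{\F_r}$ by $\Delta'$. Its kernel meets $\Delta'$ trivially, and so commutes with $\Delta'$. The centraliser of $\rho(\Delta)$ in $\SO_n(\Z_p)$ is trivial, so $\rho$ kills this kernel.

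Hence $\rho$ defines a lisse $\overline\Q_p$-sheaf on $U_{\Z_r}$. Its restriction $\mathcal V$ to $U_{\F_r}$ is tame, with local monodromies $g_0,g_1,g_\infty$. By Abhyankar's lemma, the pull-back of the sheaf along $t=w^{-n}$ extends over $\Z_r$ to a lisse sheaf across $w=0$. The restriction of this extension to $w=0$ is $s_\infty$. So $s_\infty$ is unramified at $r$, and the values $\eta_\lambda(\Frob_{\mathfrak r})$ can be read off from $\mathcal V$.

(ii) Next we compare $\mathcal V$ with the sheaf $\mathcal H$ of Section 2. The twist $\mathcal V\otimes\mathcal L_{\varphi(1-t)}$ has local monodromies $A$, $R$ and $B^{-1}$. The tame geometric fundamental group of $U_{\F_r}$ is generated by three inertia generators with product $1$. So (H1) and Lemma \ref{levelt} show that this twist is geometrically isomorphic to $\mathcal H$. By irreducibility, the two sheaves differ by a character of $G_{\F_r}$.

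In $\F_r((z))$ we have $1-t=-t(1-z)$, and $1-z$ is a square. Hence, as representations of the decomposition group at $\infty$, the sheaves $\mathcal V$ and $\mathcal H\otimes\mathcal L_\varphi$ differ by an unramified character. Lemma \ref{frobinf} now gives a constant $C'\neq0$ with the following property. For every character $\Lambda$ with $\Lambda^n=1$, geometric Frobenius acts on the inertia invariants of $\mathcal V\otimes\mathcal L_\Lambda$ at $\infty$ by
\begin{equation}\label{eigen}
C'\,\tau(\varphi\Lambda)^n .
\end{equation}

(iii) Given $\lambda$, put $\Lambda(x)=\lambda(x^{(r-1)/n})$. Inertia at $\infty$ acts on $\mathcal L_\Lambda$ by $\lambda^{-\delta_0}$, where the sign $\delta_0$ depends only on the normalisation of Kummer sheaves, and not on $\lambda$ or $\mathfrak r$. The sheaf $\mathcal L_\Lambda$ becomes trivial after the substitution $t=w^{-n}$. So \eqref{eigen} is the value of $\eta_{\lambda^{\delta_0}}$ at the geometric Frobenius $\Frob_{\mathfrak r}^{-1}$.

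Taking $\lambda=1$ gives $C'^2\tau(\varphi)^{2n}=1$. By Lemma \ref{gauss},
\[
\eta_{\lambda^{\delta_0}}(\Frob_{\mathfrak r})^{-2}=\left(\frac{\tau(\varphi\Lambda)}{\tau(\varphi)}\right)^{2n}\equiv\Lambda(q)^{-\varepsilon}\pmod{\mathfrak m}.
\]
Finally, $\Lambda(q)=\lambda(\kappa_q(\Frob_{\mathfrak r}))$. This proves \eqref{goal} with $\delta=\varepsilon\delta_0$.
\end{proof}

\begin{corollary}\label{atp}
There is an integer $e_p>0$ such that $\overline\rho_{t_0}(I_p)$ has order at most $2$ whenever $v_p(t_0)=-e_p$.
\end{corollary}

\begin{proof}
Let $z_0=1/t_0$, and suppose that $e=v_p(z_0)$ is large. Since $p\nmid n$, we have $I_p\subset G_F$, and $n$-th roots of $p$-adic units are fixed by $I_p$. As maps $I_p\to\mu_n$, therefore, $\kappa_{z_0}=\kappa_p^{\,e}$ and $\kappa_q=\kappa_p^{\,f}$. By Lemma \ref{near} and Theorem \ref{square}, for $\sigma\in I_p$ the element $\overline\rho_{t_0}(\sigma)^2$ is conjugate to
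\[
\overline u_\infty(\kappa_p(\sigma))^{2e}\;\overline s_\infty(\sigma)^2=\overline u_\infty(\kappa_p(\sigma))^{2e+\delta f}.
\]
As $n$ is odd, we can choose a large $e=e_p$ with $2e_p+\delta f\equiv0\pmod n$. Then $\overline\rho_{t_0}(I_p)$ has exponent dividing $2$. Since $p$ is odd, this group is a quotient of tame inertia. It is therefore cyclic, of order at most $2$.
\end{proof}

\section{Applying Hilbert's irreducibility theorem}

Let $M/\Q(t)$ be the Galois extension cut out by $\overline\rho$. By Lemmas \ref{generate} and \ref{image}, it has group $G$. Its field of constants $k$ is $\Q$ or $\Q(\sqrt{p^*})$, and $M/k(t)$ is regular with group $\Omega_n(p)$.

Apply Beckmann's theorem \cite[Proposition 4.2]{Beckmann} to $M/k(t)$. It gives a finite set $S$ of primes, which we take to contain $2$ and $p$, such that the following holds for every $\ell\notin S$ and every $\ell$-integral $t_0\in U(\Q)$. If $t_0\not\equiv0,1\pmod\ell$, then $\overline\rho_{t_0}$ is unramified at $\ell$. If $t_0\equiv b\pmod\ell$ with $b\in\{0,1\}$, then $\overline\rho_{t_0}(I_\ell)$ is generated by a conjugate of $\overline g_b^{\,v_\ell(t_0-b)}$.

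\begin{proof}[Proof of Theorem \ref{main}]
Enlarge $S$ so that it contains the given finite set of primes. With the exponents of Lemma \ref{awayp} and Corollary \ref{atp}, put
\[
a=p^{-e_p}\prod_{\ell\in S\setminus\{p\}}\ell^{\,e_\ell},
\]
and make the substitution $t=ax^q$. The extension $\overline\Q(x)/\overline\Q(t)$ is cyclic and $\Omega_n(p)$ is perfect. So the geometric Galois group is unchanged by this substitution. The constant field $k$ is still present, and hence $\Gal(M(x)/\Q(x))=G$.

A thin subset of $\Q$ contains no arithmetic progression of integers \cite[\S3.4]{SerreTopics}. By Hilbert's irreducibility theorem there is therefore an integer $x_0$, congruent to $1$ modulo every prime in $S$, such that $t_0=ax_0^q$ lies in $U(\Q)$ and $\overline\rho_{t_0}$ has image $G$. Let $L$ be the field cut out by $\overline\rho_{t_0}$. We check each prime $\ell$.

\begin{itemize}
\item If $\ell\in S\setminus\{p\}$, then $v_\ell(t_0)=e_\ell$, so $\ell$ is unramified by Lemma \ref{awayp}. In particular $2$ is unramified.
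\item If $\ell=p$, then $v_p(t_0)=-e_p$, so the inertia group has order at most $2$ by Corollary \ref{atp}.
\item If $\ell\notin S$ and $\ell\mid x_0$, then $q\mid v_\ell(t_0)$. As $\overline g_0$ has order $q$, the prime $\ell$ is unramified.
\item If $\ell\notin S$ and $\ell\nmid x_0$, then $t_0$ is an $\ell$-adic unit. The inertia group is trivial or is generated by a conjugate of the involution $\overline g_1$.
\end{itemize}
Thus all inertia groups have order at most $2$. Since $2$ is unramified, $L/\Q$ is tame.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
Let $L$ be as in Theorem \ref{main}, and let $D$ be the product of the primes that ramify in $L$. Let $K\neq\Q(\sqrt{p^*})$ be an imaginary quadratic field whose discriminant is divisible by $D$. When ordered by discriminant, these fields have density $\prod_{\ell\mid D}(\ell+1)^{-1}>0$ among all imaginary quadratic fields.

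By Lemma \ref{image}, $L$ has no quadratic subfield other than possibly $\Q(\sqrt{p^*})$. Hence $\Gal(LK/K)\cong G$. Every prime that ramifies in $L$ is odd and has ramification index $2$ in both $L$ and $K$. By Abhyankar's lemma, $LK/K$ is unramified at all finite places. It is unramified at infinity because $K$ is imaginary.

For the last assertion, note that $p^{4j}\equiv1\pmod{16}$, so that $n=(p^{4j}+1)/2\equiv1\pmod 8$.
\end{proof}

\begin{remark}
The same proof gives, for a positive proportion of real quadratic fields, a $G$-extension unramified at all finite places.
\end{remark}

\begin{remark}
When $G=\Omega_n(p)$, the extension $M(x)/\Q(x)$ is regular, so $x_0$ can be chosen to make $L$ linearly disjoint from any given number field. A compositum of tame extensions with ramification indices at most $2$ is again such an extension. Hence every finite direct product of the simple groups in Theorem \ref{main}, with repetitions and different characteristics allowed, is the Galois group of an everywhere unramified extension of a positive proportion of imaginary quadratic fields.
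\end{remark}

\end{document}
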